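\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}

\newcounter{claims}
\newenvironment{claims}{\refstepcounter{claims}\par\medskip\noindent%
{{\bf (\theclaims)}~~}}{\par\medskip}
\newcommand{\claimz}[2]{\begin{claims}{\em #2}\label{#1}\end{claims}}
\newcommand{\refclaim}[1]{(\ref{#1})}

\title{Projective-planar graphs with three 3-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dual form, the Gr\"unbaum-Aksenov Theorem gives a nowhere-zero $3$-flow in every bridgeless planar graph with at most three $3$-cuts. For the projective plane, Steinberg and Younger allowed one $3$-cut in 1989. We show that three can be allowed, which is best possible. The proof rests on a new bound on the density of flow-critical graphs on surfaces, which also lowers the constant in a problem of Dvo\v{r}\'ak and Mohar from $5/2$ to $2$.
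\end{abstract}

\section{Introduction}
By duality, Gr\"otzsch's Theorem~\cite{grotzsch} is the planar case of Tutte's conjecture that every $4$-edge-connected graph has a nowhere-zero $3$-flow. The Gr\"unbaum-Aksenov Theorem~\cite{aksenov,grunbaum} permits three triangles, and hence three \emph{$3$-cuts} (edge-cuts of size three) in the dual. Steinberg and Younger carried a part of this over to the projective plane.

\begin{theorem}[\cite{SY}]\label{thm-sy}
A bridgeless graph has a nowhere-zero $3$-flow if it is planar and has at most three $3$-cuts, or if it is projective-planar and has at most one $3$-cut.
\end{theorem}

Four $3$-cuts cannot be allowed, because of $K_4$. Is three the right number for the projective plane as well? It should be: Kochol~\cite{kochol} showed that Tutte's conjecture is equivalent to the assertion that every bridgeless graph with at most three $3$-cuts has a nowhere-zero $3$-flow. Tutte's conjecture has been verified on the torus~\cite{torus}, and de Jong and Richter~\cite{dJR} proved a group-connectivity version of the projective part of Theorem~\ref{thm-sy}. To our knowledge, however, the allowance of one $3$-cut has not been improved.

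Our first result answers the question. For a set $S$ of vertices, let $d_G(S)$ be the number of edges of $G$ with exactly one end in $S$.

\begin{theorem}\label{thm-cuts}
Let $G$ be a connected bridgeless projective-planar graph. If there are no four pairwise disjoint sets $S\subset V(G)$ with $d_G(S)=3$, then $G$ has a nowhere-zero $3$-flow. In particular, this is the case if $G$ has at most three $3$-cuts.
\end{theorem}

We derive this from a density bound. Graphs may have parallel edges, and loops are deleted whenever they arise. A \emph{boundary} of $G$ is a function $\beta\colon V(G)\to\Z$ whose values sum to zero. In a \emph{$\beta$-orientation}, the outdegree minus the indegree of every vertex $v$ is $\beta(v)$ modulo $3$. As is well known, $G$ has a nowhere-zero $3$-flow if and only if it has a $0$-orientation. When a set of vertices is contracted, the new vertex receives the sum of their boundary values. The pair $(G,\beta)$ is \emph{flow-critical} if $G$ is connected and has no $\beta$-orientation, but contracting any edge yields a graph that has one. Let $g(G)$ denote the Euler genus of $G$. Dvo\v{r}\'ak and Mohar extended the planar case of the Kostochka-Yancey bound~\cite{KY} as follows.

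\begin{theorem}[\cite{DM}]\label{thm-dm}
If $(G,\beta)$ is flow-critical, then $|E(G)|\le \frac{5|V(G)|+5g(G)-8}{2}$.
\end{theorem}

They asked~\cite[Problem 1.6]{DM} for the least $\alpha$ such that
$|E(G)|\le \frac52|V(G)|+\alpha g(G)+O(1)$ whenever $(G,0)$ is flow-critical. The graphs obtained from $K_{3,n-3}$ by adding an edge inside the part of size three~\cite{LMSWW} show that $\alpha\ge1$, and Theorem~\ref{thm-dm} gives $\alpha\le 5/2$.

A graph is \emph{$\Z$-connected} if it has a $\beta$-orientation for every boundary $\beta$. It is \emph{reduced} if it has no $\Z$-connected subgraph with at least two vertices. Flow-critical graphs are reduced, and so our second result applies to them.

\begin{theorem}\label{thm-main}
If $G$ is a connected non-planar reduced graph, then
$$|E(G)|\le \frac{5|V(G)|+4g(G)-11}{2}.$$
\end{theorem}

Thus $\alpha\le 2$. This does not determine $\alpha$, and the problem of Dvo\v{r}\'ak and Mohar remains open in the range $1\le\alpha\le2$. For $g(G)\ge 2$, the last step of our proof uses a recent preprint of Jafari~\cite{jafari}. Theorem~\ref{thm-cuts} does not depend on that preprint, and neither does the weaker bound $\alpha\le 9/4$.

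The plan comes from the description of planar $4$-critical graphs with four triangles by Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey~\cite{four}. They compare the Kostochka-Yancey bound with Euler's formula, analyze the case of equality through the recursive structure of $4$-Ore graphs, and deal with $4$-faces by identifying vertices. We do the same in the dual. The potential argument and several of its first steps are due to Dvo\v{r}\'ak and Mohar, as indicated below. Their bound is what Euler's formula gives for average face length $10/3$. The new point is that the Ore structure forces two vertices of degree three wherever two triangles share an edge, which raises the average to $24/7$.

Section~\ref{sec-ore} treats the duals of $4$-Ore graphs. Theorem~\ref{thm-main} is proved in Section~\ref{sec-density}, and Theorem~\ref{thm-cuts} in Section~\ref{sec-cuts}.

\section{The structure of exceptional graphs}\label{sec-ore}

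We begin with some standard observations. Suppose that $H$ is a $\Z$-connected subgraph of $G$. Then every $\beta$-orientation of $G/V(H)$ extends to $G$: orient the remaining edges outside $H$ arbitrarily, and use $H$ to meet the remaining demands. This shows that flow-critical graphs are reduced. Two parallel edges form a $\Z$-connected graph, so reduced graphs are simple. Finally, if a connected graph has no $\beta$-orientation, then by contracting edges for as long as this stays true we reach a flow-critical pair with at least two vertices.

Let $p(G)=5|V(G)|-2|E(G)|$. A partition $\PP$ of $V(G)$ is \emph{connected} if each part induces a connected subgraph, and $G/\PP$ is obtained by contracting each part. Counting vertices and edges gives
\begin{equation}\tag{$*$}\label{eq-p}
p(G)=p(G/\PP)+\sum_{X\in\PP}\bigl(p(G[X])-5\bigr).
\end{equation}

To \emph{replace an edge $ab$ with a graph $H$} is to delete $ab$ and identify $a$ and $b$ with two distinct vertices of a disjoint copy of $H$. This is dual to the Ore-composition. Following~\cite{DM}, a graph is \emph{exceptional} if it is $K_2$ or the dual of a plane $4$-Ore graph. Exceptional graphs other than $K_2$ are built from copies of $K_4$ by such replacements~\cite[Observation 2.5]{DM}. We use three further results of that paper.

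\begin{theorem}[Dvo\v{r}\'ak and Mohar~{\cite[Theorem 3.1, Lemmas 2.9 and 2.11]{DM}}]\label{thm-tools}
\
\begin{itemize}
\item[(a)] If $(G,\beta)$ is flow-critical and $G$ is planar, then $G$ is exceptional or $p(G)\ge9$.
\item[(b)] An exceptional graph has a $\beta$-orientation for every non-zero boundary $\beta$.
\item[(c)] If $G[X]$ is connected, then $g(G)\ge g(G/X)+g(G[X])$.
\end{itemize}
\end{theorem}

Let $\OO$ be the smallest class that contains $K_2$ and contains every graph obtained from $K_4$ by replacing each of its six edges with a member of $\OO$. We call these six members the \emph{pieces}, and the four original vertices the \emph{corners}.

\begin{claim}\label{cl-pieces}
Every exceptional graph belongs to $\OO$. Every $H\in\OO$ satisfies $p(H)=8$, and contains $K_4$ unless $H=K_2$.
\end{claim}
\begin{proof}
The class $\OO$ is closed under replacing an edge with a member of $\OO$. This is trivial for the edge of $K_2$, and otherwise we apply induction to the piece containing the edge. Since $K_4\in\OO$, the first assertion follows.

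We have $p(K_2)=8$. If $H\ne K_2$, then $p(H)=20+6(8-10)=8$ by induction. Either all pieces of $H$ are single edges and $H=K_4$, or some piece contains $K_4$ by induction.
\end{proof}

\begin{claim}\label{cl-planar}
A connected planar reduced graph $G$ with at least two vertices is exceptional or satisfies $p(G)\ge 9$.
\end{claim}
\begin{proof}
We use induction on $|V(G)|$. Since $G$ is not $\Z$-connected, there are a boundary and a connected partition $\PP$ for which $G/\PP$ is flow-critical. If all parts are singletons, then Theorem~\ref{thm-tools}(a) applies. Otherwise, $p(G/\PP)\ge8$, and each part $X$ with $|X|\ge2$ has $p(G[X])\ge 8$ by induction. Then $p(G)\ge 11$ by~\eqref{eq-p}.
\end{proof}

\begin{claim}\label{cl-three}
If $H$ is an exceptional subgraph of a reduced graph, then no vertex outside $H$ has three neighbors in $H$.
\end{claim}
\begin{proof}
Let $H'$ consist of $H$, a vertex $v\notin V(H)$, and three edges joining $v$ to distinct vertices of $H$. Let $\beta$ be a boundary of $H'$. At least two orientations of these three edges give $v$ the value $\beta(v)$. They leave different boundaries to be realized in $H$, so one of these is non-zero. By Theorem~\ref{thm-tools}(b), $H'$ has a $\beta$-orientation. Hence $H'$ is $\Z$-connected.
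\end{proof}

The next lemma is what we need from the Ore structure.

\begin{lemma}\label{lem-rooted}
Let $Q\neq K_2$ be an exceptional graph, and let $z$ and $v$ be distinct vertices of $Q$. If $Q-z$ does not contain $K_4$, then
\begin{itemize}
\item[(a)] $Q$ has a subgraph $R$ with $p(R)=8$ and $\{z,v\}\subseteq V(R)\ne V(Q)$, or
\item[(b)] $Q-z$ has distinct vertices $a,b,c$ other than $v$ such that the neighbors of $c$ in $Q$ are exactly $a$, $b$ and $v$, and $va,vb\in E(Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
Decompose $Q$ into pieces. By Claim~\ref{cl-pieces}, every piece not containing $z$ is a single edge. If some piece contains both $z$ and $v$, then (a) holds, so suppose that none does.

If $z$ were a corner, then the three pieces at $z$ would cover $V(Q)$, and one of them would contain $v$. Hence $z$ lies in a unique piece, say with corners $a$ and $b$, and the other five pieces are single edges. Then $v$ is one of the two remaining corners, and (b) holds with $c$ being the other.
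\end{proof}

\section{The density of reduced graphs}\label{sec-density}

The following result bounds the density regardless of the genus. (Jafari proves a stronger conclusion.)

\begin{theorem}[Jafari~{\cite[Appendix B]{jafari}}]\label{thm-jafari}
Let $H$ be a simple graph with $n\ge5$ vertices and $3n-6$ edges, in which any $k\ge3$ vertices span at most $3k-6$ edges. Then $H$ is $\Z$-connected.
\end{theorem}

\begin{claim}\label{cl-dense}
A reduced graph $G$ with $n\ge5$ vertices satisfies $p(G)\ge 14-n$.
\end{claim}
\begin{proof}
Otherwise, $G$ has at least $3n-6$ edges. Let $U$ be a smallest set with $|U|\ge5$ that spans at least $3|U|-6$ edges, and keep exactly $3|U|-6$ of these edges. Since $G$ is simple, Theorem~\ref{thm-jafari} applies to the resulting subgraph, which is a contradiction.
\end{proof}

Put $F(0)=0$ and $F(g)=4g-2$ for $g\ge1$. This function is non-decreasing and satisfies $F(g_1)+F(g_2)\le F(g_1+g_2)$. Define
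$$\sigma(H)=p(H)+F(g(H))-9.$$
Theorem~\ref{thm-main} asserts that $\sigma\ge 0$ for connected non-planar reduced graphs.

Let $\PP$ be a connected partition of $V(H)$. Repeated use of Theorem~\ref{thm-tools}(c) gives $g(H)\ge g(H/\PP)+\sum_{X\in\PP}g(H[X])$. Together with~\eqref{eq-p}, this shows that if $Q$ is obtained from $H/\PP$ by deleting $k$ edges, then
\begin{equation}\tag{$**$}\label{eq-s}
\sigma(H)\ge\sigma(Q)-2k+\sum_{X\in\PP,\ |X|\ge2}\bigl(\sigma(H[X])+4\bigr).
\end{equation}
This is a version of~\cite[Lemma 3.4]{DM}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be a counterexample with the fewest vertices. Write $n=|V(G)|\ge5$ and $g=g(G)\ge1$. Then $\sigma(G)<0$, that is, $p(G)<9-F(g)\le 7$. By minimality and Claim~\ref{cl-planar}, we have the following.

\claimz{c-small}{If $H$ is a connected reduced graph and $2\le|V(H)|<n$, then either $\sigma(H)\ge0$, or $H$ is exceptional and $\sigma(H)=-1$.}

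Since $G$ is not $\Z$-connected, we can fix a boundary $\beta$ for which it has no $\beta$-orientation. The next two statements correspond to~\cite[Corollary 3.6]{DM}.

\claimz{c-sub}{If $U\subsetneq V(G)$ and $|U|\ge2$, then $p(G[U])>p(G)$.}
\begin{proof}
If $G[U]$ is connected, then by~\refclaim{c-small} either $p(G[U])=8$ or $p(G[U])\ge 9-F(g)$. Otherwise, let $H_1,\ldots,H_m$ be its components, where $m\ge2$. Each satisfies $p(H_i)\ge5-F(g(H_i))$, and $\sum_i g(H_i)\le g$. Hence $p(G[U])\ge 10-F(g)$.
\end{proof}

\claimz{c-conn}{The graph $G$ is $3$-edge-connected, and no two vertices of degree three are adjacent.}
\begin{proof}
Suppose that a minimum edge-cut has at most two edges. Its sides form a connected partition, and one of them has at least two vertices. Applying~\eqref{eq-s} with $Q=K_2$ and $k\le1$ gives $\sigma(G)\ge-1-2+3=0$, a contradiction. Deleting two adjacent vertices of degree three would leave $p$ unchanged, contrary to~\refclaim{c-sub}.
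\end{proof}

Let $B$ be a set of three vertices with $G[B]$ connected, and let $v\notin B$ have at least two neighbors in $B$. Let $G_{v,B}$ be obtained from $G/B$ by deleting two of the edges that join $v$ to the contracted vertex. By~\refclaim{c-conn}, this graph is connected. We say that $(v,B)$ is \emph{shrinkable} if $G_{v,B}$ has no $\beta$-orientation. The second reduction below is taken from~\cite[Lemma 3.7]{DM}.

\claimz{c-shrink}{The pair $(v,B)$ is shrinkable if
\begin{itemize}
\item[(a)] $B$ induces a triangle, or
\item[(b)] $B=\{a,b,c\}$, the neighbors of $c$ are exactly $a$, $b$ and $v$, $\beta(c)=0$, and $va,vb\in E(G)$.
\end{itemize}}
\begin{proof}
Suppose that $G_{v,B}$ has a $\beta$-orientation. We construct one for $G$.

In case (a), let $u,w\in B$ be neighbors of $v$. Replace the path $uvw$ by a new edge $uw$. Now $B$ spans a triangle with a doubled edge, which is $\Z$-connected, and contracting it gives $G_{v,B}$. Hence the modified graph has a $\beta$-orientation. Directing the path $uvw$ in the same way as the new edge gives a $\beta$-orientation of $G$.

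In case (b), transfer the orientation to the edges of $G$ other than $ca$, $cb$, $cv$, $va$ and $vb$, directing $ab$ arbitrarily if it is present. The remaining demand at $c$ is zero, and the remaining demands at $(a,b,v)$ sum to zero. The demand at $v$ is non-zero, since in $G_{v,B}$ it was met by a single edge. Direct the three edges at $c$ all towards $c$ or all away from $c$, so that each contributes the same value $y\in\{1,-1\}$ to its other end. Let $va$ contribute $s$ to $a$, and let $vb$ contribute $t$ to $b$. The total contribution to $(a,b,v)$ is $(y+s,\,y+t,\,y-s-t)$. For $(s,t)=(y,y)$, $(y,-y)$ and $(-y,y)$ this equals
$$(-y,-y,-y),\qquad(-y,0,y),\qquad(0,-y,y),$$
respectively. These are all six triples with sum zero and non-zero last entry, so the demands can be met.
\end{proof}

\claimz{c-quot}{Let $(v,B)$ be shrinkable. Then there is a set $X$ with $B\subseteq X\subseteq V(G)\setminus\{v\}$ and $G[X]$ connected that has the following properties. Let $z$ be the vertex of $G/X$ corresponding to $X$, and let $Q$ be obtained from $G/X$ by deleting two edges between $v$ and $z$. Then $Q$ is flow-critical with the boundary inherited from $\beta$, at least one of $Q$ and $G[X]$ is exceptional, and $p(G)=p(Q)+p(G[X])-9$.}
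\begin{proof}
Let $Q$ be a flow-critical contraction of $G_{v,B}$. It corresponds to a connected partition $\PP$ of $V(G)$ with at least two parts, one of which, say $X$, contains $B$. Statement~\refclaim{c-small} applies to $Q$ and to every part with at least two vertices.

If $v\in X$, then $Q=G/\PP$, and~\eqref{eq-s} gives $\sigma(G)\ge-1+3$, a contradiction. Thus $v\notin X$, and $Q$ is obtained from $G/\PP$ by deleting two edges. If another part had at least two vertices, then~\eqref{eq-s} would give $\sigma(G)\ge-1-4+3+3>0$. So all other parts are singletons, and
$$0>\sigma(G)\ge\sigma(Q)+\sigma(G[X]).$$
By~\refclaim{c-small}, $Q$ or $G[X]$ is exceptional. The formula for $p(G)$ follows from~\eqref{eq-p}.
\end{proof}

\claimz{c-k4}{The graph $G$ contains neither $K_4$ nor the configuration described in~\refclaim{c-shrink}(b).}
\begin{proof}
In either case, we have a shrinkable pair $(v,B)$ in which $v$ is adjacent to all three vertices of $B$. Take $X$ and $Q$ as in~\refclaim{c-quot}. By Claim~\ref{cl-three}, $G[X]$ is not exceptional. Hence $Q$ is, and $p(G)=p(G[X])-1$. Since $Q$ is simple, $v$ has exactly three neighbors in $X$. Therefore,
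$$p(G[X\cup\{v\}])=p(G[X])+5-6=p(G).$$
By~\refclaim{c-sub}, $V(G)=X\cup\{v\}$, and so $v$ has degree three.

In the case of $K_4$, this applies to each of its four vertices. In the other case, $v$ is adjacent to the vertex $c$ of degree three. Both conclusions contradict~\refclaim{c-conn}.
\end{proof}

\claimz{c-diamond}{If $uwv$ and $uwx$ are distinct triangles of $G$, then $v$ and $x$ have degree three.}
\begin{proof}
By symmetry, it suffices to consider $v$. The pair $(v,\{u,w,x\})$ is shrinkable; take $X$, $z$ and $Q$ as in~\refclaim{c-quot}. The graph $G[X]$ has at least three vertices and no $K_4$, so by Claim~\ref{cl-pieces} it is not exceptional. Hence $Q$ is exceptional and $p(G)=p(G[X])-1$. By Theorem~\ref{thm-tools}(b), $\beta$ is zero outside $X$.

Suppose that $Q\neq K_2$. Since $Q-z=G-X$ does not contain $K_4$, Lemma~\ref{lem-rooted} applies. In outcome (a), let $U=X\cup(V(R)\setminus\{z\})$, which is a proper subset of $V(G)$. The graph $G[U]$ contains the edges of $G[X]$, the edges of $R$, and the two deleted edges. Thus
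$$p(G[U])\le p(G[X])+p(R)-5-4=p(G),$$
contrary to~\refclaim{c-sub}. In outcome (b), the vertex $c$ is not adjacent to $z$ and is not incident with the deleted edges. So it has the same three neighbors in $G$ as in $Q$, and $\beta(c)=0$. This contradicts~\refclaim{c-k4}.

Therefore $Q=K_2$, and $v$ has degree $1+2=3$ in $G$.
\end{proof}

Embed $G$ in a surface of Euler genus $g$, and let $e$ and $f$ be the numbers of edges and faces. The embedding is cellular, so $n-e+f=2-g$. As $G$ is simple and has minimum degree at least three, every face has length at least three, and distinct $3$-faces are bounded by distinct triangles. Call a face \emph{big} if its length is at least four.

\claimz{c-euler}{$5p(G)\ge n+48-24g$.}
\begin{proof}
Suppose that a $3$-face $uwx$ shares the edge $uw$ with another $3$-face. By~\refclaim{c-diamond}, $x$ has degree three; we call it the \emph{tip} of $uwx$. If $ux$ were also shared with a $3$-face, then $w$ would have degree three as well, contrary to~\refclaim{c-conn}. The same argument applies to $wx$. So the faces across $ux$ and $wx$ are big. Consequently, $x$ lies on only one $3$-face, and the third edge at $x$ has big faces on both sides.

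Give each face of length $\ell$ the charge $7\ell-24$. A $3$-face has charge $-3$, and a big face has charge at least $\ell$. Each big face sends $1$ to every edge of its boundary walk, counted with multiplicity. An edge between a big face and a $3$-face passes its charge to the $3$-face. An edge with big faces on both sides passes $1$ to each of its ends. Finally, each tip sends $1$ to its $3$-face.

Every $3$-face receives $3$, either from three edges, or from two edges and its tip. No face, edge or vertex ends up with negative charge. Therefore,
$$14e\ge 24f=24(e-n+2-g).$$
So $10e\le24(n-2+g)$, and $5p(G)=25n-10e\ge n+48-24g$.
\end{proof}

Suppose first that $g=1$, so that $p(G)\le6$. Then $n\le6$ by~\refclaim{c-euler}, and $e\ge(5n-6)/2$. Thus $G$ has five vertices and at least ten edges, or six vertices and at least twelve edges. By~\refclaim{c-k4} and Tur\'an's Theorem, $G$ is the octahedron $K_{2,2,2}$. But this graph is planar, a contradiction.

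If $g\ge2$, then we add~\refclaim{c-euler} to the inequality of Claim~\ref{cl-dense} and obtain $6p(G)\ge62-24g$. Since $p(G)$ is an integer, $p(G)\ge11-4g$. Hence $\sigma(G)\ge0$, a contradiction.
\end{proof}

Minimality was applied only to minors of $G$, so the case $g=1$ does not use Theorem~\ref{thm-jafari}. Moreover, statements \refclaim{c-small}--\refclaim{c-euler} hold with the same proofs for the function $F(g)=9g/2$. By a theorem of Han, Lai and Li~\cite{HLL}, graphs with four edge-disjoint spanning trees are $\Z$-connected. By Nash-Williams' Theorem, a reduced graph with $n\ge2$ vertices therefore has at most $4n-5$ edges, that is, $p(G)\ge10-3n$. Adding three times~\refclaim{c-euler} gives $16p(G)\ge154-72g$, and so $p(G)>9-9g/2$. This proves $\alpha\le9/4$ from published results alone.

\section{Graphs with few $3$-cuts}\label{sec-cuts}

It remains to eliminate vertices of degree four, the duals of $4$-faces. We split them off within the surface, as in the short proofs of Borodin, Kostochka, Lidick\'y and Yancey~\cite{short}. Splitting may create new $3$-cuts, which is why Theorem~\ref{thm-cuts} counts disjoint sets rather than cuts.

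\begin{proof}[Proof of Theorem~\ref{thm-cuts}]
In a connected graph, four pairwise disjoint non-empty sets determine four distinct cuts. So the second assertion follows from the first. Let $G$ be a counterexample to the first assertion with the fewest vertices. Contracting an edge preserves the hypotheses, and thus $(G,0)$ is flow-critical. In particular, $G$ is reduced and simple. By the hypothesis, it has at most three vertices of degree three.

\claimz{c-triv}{The graph $G$ is $3$-edge-connected, and one side of every $3$-cut is a single vertex.}
\begin{proof}
Suppose that $\{e,e'\}$ is an edge-cut. A $0$-orientation of $G/e$ gives a $\Z$-flow in $G$ that is non-zero on all edges other than $e$. Being non-zero on $e'$, it is non-zero on $e$ as well, a contradiction.

Hence both sides of any $3$-cut are connected. Suppose that each has at least two vertices. Contracting either side then gives a graph with a $0$-orientation, in which the three edges of the cut all have the same direction. After reversing one of the two orientations if necessary, they combine into a $0$-orientation of $G$, a contradiction.
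\end{proof}

\claimz{c-four}{The graph $G$ has no vertex of degree four.}
\begin{proof}
Suppose that $v$ has exactly four neighbors $u_1,u_2,u_3,u_4$, in this cyclic order in the embedding. Let $H=G-v$ and $G_1=H+u_1u_2+u_3u_4$. Then $G_1$ is projective-planar, and it has no $0$-orientation, since one would yield a $0$-orientation of $G$.

Call a set $S\subset V(H)$ \emph{paired} if it meets $\{u_1,\ldots,u_4\}$ in exactly $\{u_1,u_2\}$ or exactly $\{u_3,u_4\}$. If $S$ is paired, then $d_{G_1}(S)=d_H(S)=d_G(S)-2$, and $d_G(S)\ge4$ by~\refclaim{c-triv}. If $S$ is not paired, then $d_{G_1}(S)=\min\{d_G(S),d_G(S\cup\{v\})\}$. Hence $G_1$ is connected and bridgeless.

By minimality, $G_1$ has four pairwise disjoint sets $S$ with $d_{G_1}(S)=3$. For such a set, $S\cup\{v\}$ and its complement both have at least two vertices, so $d_G(S\cup\{v\})\neq3$ by~\refclaim{c-triv}. Again by~\refclaim{c-triv}, each of the four sets is therefore either paired or a single vertex of degree three in $G$. At most two of them are paired, and thus \emph{$G$ has at least two vertices of degree three}. Since $G$ has at most three such vertices, one of the four sets contains none of them. Call this set $A$. It is paired, and $d_H(A)=3$.

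The same argument for $H+u_2u_3+u_4u_1$ gives a set $B\subset V(H)$ with $d_H(B)=3$ that contains no vertex of degree three in $G$ and meets $\{u_1,\ldots,u_4\}$ in exactly $\{u_2,u_3\}$ or exactly $\{u_4,u_1\}$. Let $C=V(H)\setminus(A\cup B)$. Each of the sets $A\cap B$, $A\setminus B$, $B\setminus A$ and $C$ contains exactly one neighbor of $v$. By submodularity,
$$d_H(A\cap B)+d_H(C)\le6\qquad\text{and}\qquad d_H(A\setminus B)+d_H(B\setminus A)\le6.$$
Since $d_H(A)$ and $d_H(B)$ are odd, the two terms of one of these sums are both even, and the two terms of the other are both odd. So one of these four sets, say $S$, has $d_H(S)\le2$, and thus $d_G(S)\le3$. By~\refclaim{c-triv}, $S$ is a single vertex of degree three in $G$. As $A\cup B$ contains no such vertex, $S=C$, and this is the only vertex of degree three in $G$. But $G$ has at least two, a contradiction.
\end{proof}

By~\refclaim{c-triv} and~\refclaim{c-four}, $G$ has at most three vertices of degree three, and all its other vertices have degree at least five. Hence
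$$p(G)=\sum_{v\in V(G)}(5-\deg v)\le6.$$
On the other hand, Claim~\ref{cl-planar} gives $p(G)\ge8$ if $G$ is planar, and Theorem~\ref{thm-main} gives $p(G)\ge7$ if $g(G)=1$. This contradiction completes the proof.
\end{proof}

\end{document}
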